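\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\dist{\operatorname{dist}}
\def\ZZ{\mathsf{Z}}
\def\XX{\mathsf{X}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{Remark}{Remark}

\begin{document}
\title{On Anosov Diffeomorphisms with Sobolev Derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the ergodicity problem for volume preserving Anosov diffeomorphisms of class $C^1$. The classical theory requires a pointwise modulus of continuity for the derivative. We show that it is enough for the derivative to be H\"older in mean, for instance to have bounded variation or to belong to $W^{s,1}$ for some $s>0$. In every dimension, volume is then ergodic, Bernoulli and exponentially mixing, however poor the modulus of continuity may be. The proof rests on a new uniqueness and mixing theorem for continuous potentials on subshifts of finite type, whose rate condition is optimal. For weakly dissipative diffeomorphisms we obtain a unique physical measure.
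\end{abstract}

\section{Introduction}

This article is concerned with the smoothness that is needed in Anosov's ergodicity theorem. \citet{Anosov} proved that a volume preserving Anosov diffeomorphism of class $C^2$ is ergodic. By the work of \citet{Sinai} and \citet{Bowen}, it is also Bernoulli and exponentially mixing. These proofs remain valid when the derivative is H\"older continuous, and they use this hypothesis to bound distortion along every pair of asymptotic orbits. In dimension one there is a second classical way to control distortion, namely a derivative of bounded variation; see \citet{LY}. This is an integral condition and it imposes no modulus of continuity.

It is natural to ask whether Anosov's theorem holds for $C^1$ diffeomorphisms whose derivative has bounded variation, or lies in a Sobolev space which does not embed in a H\"older space. The one-dimensional argument does not carry over, because such a condition need not control the derivative on a given stable or unstable leaf. To our knowledge the question has been open, even on the two-torus. We answer it affirmatively. Any positive amount of Sobolev regularity, measured only in $L^1$, gives ergodicity, the Bernoulli property, exponential mixing and the central limit theorem.

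Continuity of the derivative alone is known to allow pathological behavior. \citet{RY} constructed a $C^1$ Anosov diffeomorphism whose foliations are not absolutely continuous, and \citet{Quas} found a $C^1$ expanding circle map which preserves Lebesgue measure and is not ergodic. Positive results in the $C^1$ category, such as those of \citet{Qiu} and \citet{ACW}, concern generic maps. For an individual map, the H\"older condition can be relaxed to a Dini condition through the theory of summable variations; see \citet{Walters75} and \citet{CQ}.

The finest pointwise conditions come from the study of chains with complete connections. \citet{BFG} obtained mixing rates under summable variations by coupling. \citet{JO} proved uniqueness of the stationary chain under square summable variations, and \citet{BCJO} did so when the logarithmic variations are eventually below $c/\sqrt n$ with $c<2$. The exponent $1/2$ cannot be lowered, by \citet{BHS}. In our setting the variations may tend to zero arbitrarily slowly, so none of these results applies.

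Several other works are close in spirit. \citet{GGT} use a square summability condition along typical futures, but impose it for every pair of pasts. \citet{CT} require bounded distortion only for a large collection of orbit segments, but throughout the dynamical ball of each such segment. Under our hypothesis, every dynamical ball may contain points where the derivative is very irregular. Integral norms have been used for transfer operators of expanding maps by \citet{Keller} and \citet{AS}, and for piecewise smooth hyperbolic maps by \citet{BG}. For recent work relating uniqueness of equilibrium states, differentiability of the pressure and the Bernoulli property, see \citet{Austin}.

Our proof compares two rates. We group the symbols of a Markov coding into blocks of length $L$ and approximate the dynamics by a Markov chain on blocks. By continuity, this chain satisfies Doeblin's condition with a constant $e^{-o(L)}$. By regularity in mean, the neglected memory matters only with probability $e^{-cL}$. The second rate beats the first, and so the memory can be treated as a perturbation. We borrow the idea of a memory of random length from \citet{Kalikow} and \citet{CFF}, the expansion over long blocks from \citet{CO}, and the use of an operator renewal equation from \citet{Sarig}. What is new is a bound on the terms of this equation that needs no pointwise rate.

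Section \ref{sec:symb} deals with subshifts of finite type. Its main result, Theorem \ref{symbolic}, gives uniqueness and exponential mixing of the equilibrium state. Section \ref{sec:anosov} turns to diffeomorphisms. Theorem \ref{general} allows some dissipation, and Theorem \ref{main} answers the question raised above. We do not treat flows, or derivatives which are merely continuous.

\section{Potentials which are H\"older in mean}\label{sec:symb}

\subsection{A general approach}

Let $\Sigma\subset\mathcal A^{\Z}$ be a topologically mixing one-step subshift of finite type over a finite alphabet $\mathcal A$, with shift $\sigma$. Denote by $W_n$ the set of admissible words of length $n$, and by $[w]$ the set of $x\in\Sigma$ with $x_0\cdots x_{n-1}=w$. For a continuous $\varphi:\Sigma\to\R$ and $w\in W_n$, put
\[
S_n\varphi=\sum_{t=0}^{n-1}\varphi\circ\sigma^t,\qquad S(w)=\max_{[w]}S_n\varphi,\qquad P(\varphi)=\lim_{n\to\infty}\frac1n\log\sum_{w\in W_n}e^{S(w)}.
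\]
We write $P_q$ for the pressure with respect to $\sigma^q$, so that $P_q(S_q\varphi)=qP(\varphi)$. We use the following facts from \citet[Ch.~9]{Walters82}. The pressure is the supremum of $h(\mu)+\mu(\varphi)$ over invariant probabilities $\mu$. The supremum is attained, and the maximizers are called equilibrium states. In particular $P$ is $1$-Lipschitz for the uniform norm, and every equilibrium state satisfies
\begin{equation}\label{tangent}
P(\varphi+g)-P(\varphi)\geq\mu(g)\quad\text{for all continuous }g.
\end{equation}

Subtracting a constant, we assume that $P(\varphi)=0$. By uniform continuity,
\begin{equation}\label{tempered}
\max_{w\in W_n}\max_{x\in[w]}\bigl(S(w)-S_n\varphi(x)\bigr)=o(n),\qquad \sum_{w\in W_n}e^{S(w)}=e^{o(n)}.
\end{equation}
Note also that $S(uv)\leq S(u)+S(v)$. Our hypothesis is the following.

\begin{description}
\item[Assumption (A)] There are functions $\varphi_n$ of the word $x_{-n}\cdots x_n$, converging uniformly to $\varphi$, and constants $C,s>0$, such that
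\[
\sum_{w\in W_{2n+1}}e^{S(w)}\,\bigl|\varphi_n(w)-\varphi_{n-1}(w)\bigr|\leq Ce^{-sn},\qquad n\geq2.
\]
\end{description}
No rate is required in the uniform convergence.

For a stationary process $(x_t)_{t\in\Z}$, let $\beta(n)$ be the total variation distance between the joint law of $(x_t)_{t\leq0}$ and $(x_t)_{t\geq n}$ and the product of their laws. We call the process \emph{exponentially $\beta$-mixing} if $\beta(n)$ decays exponentially.

\subsection{Some results about perturbed Markov chains}\label{sec:chain}

Let $(Y_i)_{i\in\Z}$ be a stationary Markov chain on a finite set $E$, with transition matrix $p$ and invariant law $\pi>0$. For $k\geq1$, let $V_k$ be a real function of $2k$ consecutive states, with $V_1=0$. Write
\[
V_{i,k}=V_k(Y_{i-k+1},\ldots,Y_{i+k}),
\]
and call $[i-k+1,i+k]$ the \emph{window} of $(i,k)$. In this subsection we suppose that, for some $K\geq2$:
\begin{description}
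\item[(B1)] $p(u,v)\leq K\pi(v)$ and $p^2(u,v)\geq\pi(v)/K$ for all $u,v\in E$.
\item[(B2)] $|V_k|\leq\log K$ for all $k$.
\item[(B3)] $\E|V_{0,k}-V_{0,k-1}|\leq\varepsilon^k$ for all $k\geq2$, where $\varepsilon=(60K^3)^{-12}$.
\end{description}
The first part of (B1) implies that $p^n(u,v)\leq K\pi(v)$ for every $n\geq1$.

For integers $a\leq b$, give each $i\in[a,b-1]$ the largest window that fits in $[a,b]$, and set
\[
Z_{a,b}=\exp\sum_{i=a}^{b-1}V_{i,\min(i-a+1,\,b-i)},\qquad Z_{a,a}=1.
\]
Now let $a<b$. A set of \emph{cuts} is a subset $D$ of $\{a+1,\ldots,b-1\}$. Its \emph{pieces} are the intervals $[c,d]$ between consecutive points of $D\cup\{a,b\}$. Define
\[
\xi_{a,b}=\sum_D(-1)^{|D|}\prod_{[c,d]\text{ piece of }D}Z_{c,d}.
\]
Inclusion--exclusion gives
\begin{equation}\label{expansion}
Z_{a,b}=\sum_D\ \prod_{[c,d]\text{ piece of }D}\xi_{c,d}.
\end{equation}
Consider the following operators on $L^2(\pi)$:
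\[
\ZZ_ng=\E[Z_{0,n}\,g(Y_n)\mid Y_0],\quad \XX_ng=\E[\xi_{0,n}\,g(Y_n)\mid Y_0],\quad \overline\XX_ng=\E[|\xi_{0,n}|\,g(Y_n)\mid Y_0].
\]
We have $\XX_1=\overline\XX_1=p$ and $\|\XX_n\|\leq\|\overline\XX_n\|$. The next estimate is the core of the argument.

\begin{prop}\label{polymer}
Let $\theta=1/(10K)$. Then $\|\overline\XX_n\|\leq\theta^n$ for all $n\geq2$.
\end{prop}

\begin{proof}
Let $(U_i)_{i\in\Z}$ be independent uniform variables on $[0,1]$, independent of the chain. Put
\[
\hat v_{i,k}=K\,\mathbf 1\{U_i\leq e^{V_{i,k}}/K\}.
\]
By (B2), $\E[\hat v_{i,k}\mid Y]=e^{V_{i,k}}$. For $k\geq2$, call $(i,k)$ and its window \emph{active} if $\hat v_{i,k}\neq\hat v_{i,k-1}$. Then
\begin{equation}\label{active}
\P\bigl((i,k)\text{ is active}\mid Y\bigr)=\bigl|e^{V_{i,k}}-e^{V_{i,k-1}}\bigr|/K\leq|V_{i,k}-V_{i,k-1}|.
\end{equation}
For a set $D$ of cuts of $[0,n]$, let $k_D(i)=\min(i-c+1,d-i)$, where $[c,d]$ is the piece with $c\leq i<d$. Then $\xi_{0,n}=\E[\hat\xi\mid Y]$, where
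\[
\hat\xi=\sum_D(-1)^{|D|}\prod_{i=0}^{n-1}\hat v_{i,k_D(i)},\qquad|\hat\xi|\leq(2K)^n.
\]

Suppose that some $j\in\{1,\ldots,n-1\}$ is not an interior point of any active window contained in $[0,n]$. Let $j\notin D$. If $k_{D\cup\{j\}}(i)<k\leq k_D(i)$, then the window of $(i,k)$ is contained in $[0,n]$ and has $j$ in its interior. Hence $(i,k)$ is not active. It follows that $D$ and $D\cup\{j\}$ give the same product, and so $\hat\xi=0$.

Therefore, when $\hat\xi\neq0$, the active windows contained in $[0,n]$ cover $[0,n]$. Select among them a longest one, then a longest one disjoint from it, and so on. Every other window lies in the threefold enlargement of a selected one. We obtain disjoint active windows of sizes $2k_1,\ldots,2k_l$, with $k_1+\cdots+k_l\geq n/6$.

Fix such a family of windows. They involve distinct variables $U_i$. By \eqref{active}, the Markov property, (B1) and (B3), they are all active with probability at most
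\[
K^l\varepsilon^{k_1+\cdots+k_l}\leq(K\varepsilon)^{n/6}.
\]
A family of disjoint subintervals of $[0,n]$ is determined by saying whether each point starts an interval, continues one, or lies in none. So there are at most $3^{n+1}$ families, and
\[
\E|\xi_{0,n}|\leq(2K)^n\,3^{n+1}(K\varepsilon)^{n/6}.
\]

The kernel of $\overline\XX_n$ with respect to $\pi$ is bounded by $K(2K)^n$, and its norm in $L^1(\pi\otimes\pi)$ is $\E|\xi_{0,n}|$. The square of the Hilbert--Schmidt norm of $\overline\XX_n$ is thus at most
\[
3K(12K^2)^n(K\varepsilon)^{n/6}\leq\bigl(6K^{3/2}(K\varepsilon)^{1/12}\bigr)^{2n}.
\]
Finally, $6K^{3/2}(K\varepsilon)^{1/12}=K^{-17/12}/10\leq\theta$.
\end{proof}

\begin{prop}\label{renewal}
Let $r=1+1/(4K)$. There exist $z_0\in(0,r)$ and a rank one matrix $Q$ with nonnegative entries such that
\[
z_0^n\,\ZZ_n=Q+O\bigl((z_0/r)^n\bigr).
\]
Moreover, for every $H:E^2\to\R$, the limit
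\[
\lim_{n\to\infty}\frac1n\log\E\Bigl[Z_{0,n}\exp\Bigl(t\sum_{i=0}^{n-1}H(Y_i,Y_{i+1})\Bigr)\Bigr]
\]
exists and is analytic in $t$ on a real neighborhood of $0$.
\end{prop}

\begin{proof}
By \eqref{expansion} and the Markov property, for small $|z|$,
\[
\sum_{n\geq0}z^n\ZZ_n=\bigl(I-zp-\mathsf K(z)\bigr)^{-1},\qquad\mathsf K(z)=\sum_{n\geq2}z^n\XX_n.
\]
By Proposition \ref{polymer}, $\mathsf K$ is analytic for $|z|<1/\theta$, and $\|\mathsf K(z)\|\leq3\theta^2$ for $|z|\leq r$.

Let $\Pi$ be the orthogonal projection on the constants and $p_0=p-\Pi$. Then $\|p_0\|\leq1$. By (B1), $p^2=\Pi/K+(1-1/K)p'$ for a stochastic matrix $p'$ preserving $\pi$, so $\|p_0^2\|\leq1-1/K$. Since $r^2(1-1/K)\leq1-1/(4K)$, we get
\[
\|(I-zp_0)^{-1}\|=\|(I+zp_0)(I-z^2p_0^2)^{-1}\|\leq9K,\qquad|z|\leq r.
\]
Hence $\det(I-zp)=(1-z)\det(I-zp_0)$ has exactly one zero in $|z|\leq r$, counting multiplicity. Also, on $|z|=r$,
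\[
\|(I-zp)^{-1}\|\leq9K+|1-z|^{-1}\leq13K.
\]
As $13K\cdot3\theta^2<1$, the matrix $I-zp-u\mathsf K(z)$ is invertible on $|z|=r$ for all $u\in[0,1]$. By the argument principle, $\det(I-zp-\mathsf K(z))$ has exactly one zero $z_0$ in $|z|<r$, and it is simple. It is nonzero, and it is real by conjugation symmetry.

At a simple zero of the determinant the matrix has corank one, so its inverse has a simple pole whose residue has rank one. Cauchy's formula gives $\ZZ_n=z_0^{-n}Q+O(r^{-n})$ with $Q$ of rank one. The entries of $\ZZ_n$ are nonnegative, which forces $z_0>0$ and $Q\geq0$.

For the last claim, multiply $Z_{a,b}$ and $\xi_{a,b}$ by $\exp(t\sum_{i=a}^{b-1}H(Y_i,Y_{i+1}))$. Identity \eqref{expansion} is preserved. The new determinant is jointly analytic in $(z,t)$ near $\{|z|\leq r\}\times\{0\}$. For small $t$ it has exactly one zero $z(t)$ in the closed disc, which is simple and analytic in $t$. For small real $t$ the preceding paragraph applies again, and the limit equals $-\log z(t)$.
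\end{proof}

Let $\nu_{a,b}$ be the law of $(Y_a,\ldots,Y_b)$ under the probability $Z_{a,b}\,d\P/\E Z_{a,b}$.

\begin{prop}\label{mixing}
As $a\to-\infty$ and $b\to\infty$, the measures $\nu_{a,b}$ converge on cylinder sets to a stationary law $\nu$ on $E^{\Z}$. This law is exponentially $\beta$-mixing.
\end{prop}

\begin{proof}
Constants may now depend on $E$ and on the chain, but not on $a,b,n$. Since $z_0\theta\leq1/2$, Propositions \ref{polymer} and \ref{renewal} give
\begin{equation}\label{bounds}
\|\ZZ_n\|\leq Cz_0^{-n},\qquad\|\overline\XX_n\|\leq C(2z_0)^{-n},\qquad z_0^{n}\,\E Z_{0,n}\to\langle1,Q1\rangle>0.
\end{equation}
Because $E$ is finite, the first two bounds also hold entrywise.

Let $F$ be a function of $Y_{-l},\ldots,Y_l$, with $l\geq1$. In \eqref{expansion}, let $c$ be the last point of $D\cup\{a\}$ with $c\leq-l$, and let $d$ be the first point of $D\cup\{b\}$ with $d\geq l$. Summing over the cuts outside $[c,d]$, we obtain
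\[
\E[FZ_{a,b}]=\sum_{a\leq c\leq-l}\ \sum_{l\leq d\leq b}\langle1,\ZZ_{c-a}\mathsf T_{c,d}\ZZ_{b-d}1\rangle.
\]
Here $\mathsf T_{c,d}\,g=\E[F\eta_{c,d}\,g(Y_d)\mid Y_c]$, where $\eta_{c,d}$ is the sum of the products $\prod\xi$ over those sets of cuts of $[c,d]$ which lie in $(-l,l)$. There are at most $4^l$ such products, each with at most $2l$ factors. Hence $\|\mathsf T_{c,d}\|\leq C_F(2z_0)^{-(d-c)}$. After multiplication by $z_0^{b-a}$, dominated convergence shows that $\nu_{a,b}(F)$ has a limit. The limit law $\nu$ is stationary because $\nu_{a+1,b+1}$ is the shift of $\nu_{a,b}$.

Next let $a<0<n<b$. For $c,d\in[0,n]$, define
\[
\zeta^-_c=\sum_{a\leq c'<0}Z_{a,c'}\,\xi_{c',c},\qquad\zeta^+_d=\sum_{n<d'\leq b}\xi_{d,d'}\,Z_{d',b}.
\]
Grouping the terms of \eqref{expansion} by the first and last cuts in $[0,n]$ gives
\[
Z_{a,b}=\sum_{0\leq c\leq d\leq n}\zeta^-_c\,Z_{c,d}\,\zeta^+_d+\sum_{c'<0,\ d'>n}Z_{a,c'}\,\xi_{c',d'}\,Z_{d',b}.
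\]
By \eqref{bounds}, the $L^1$ norm of the second sum is at most $Cz_0^{a-b}2^{-n}$. Introduce the signed measures
\begin{align*}
\Lambda_{c,u}&=z_0^{c-a}\,\E\bigl[\zeta^-_c\,\mathbf 1\{(Y_a,\ldots,Y_0)\in\cdot\,\}\mid Y_c=u\bigr],\\
\Gamma_{d,v}&=z_0^{b-d}\,\E\bigl[\zeta^+_d\,\mathbf 1\{(Y_n,\ldots,Y_b)\in\cdot\,\}\mid Y_d=v\bigr].
\end{align*}
By \eqref{bounds}, their total variation norms are at most $C2^{-c}$ and $C2^{-(n-d)}$, respectively. By the Markov property, the distribution of the pair $\bigl((Y_a,\ldots,Y_0),(Y_n,\ldots,Y_b)\bigr)$ weighted by $z_0^{b-a}Z_{a,b}$ equals
\[
\sum_{0\leq c\leq d\leq n}\ \sum_{u,v\in E}\pi(u)\,z_0^{d-c}\ZZ_{d-c}(u,v)\,\Lambda_{c,u}\otimes\Gamma_{d,v}+O(2^{-n}).
\]

Write $\pi(u)Q(u,v)=q_1(u)q_2(v)$ and $\rho=\max(z_0/r,1/2)$. Replace $z_0^{d-c}\ZZ_{d-c}$ by $Q$, and then add the pairs with $c>d$. Each pair $(c,d)$ contributes an error of at most $C\rho^n$. The result is the product measure
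\[
\Bigl(\sum_{c,u}q_1(u)\Lambda_{c,u}\Bigr)\otimes\Bigl(\sum_{d,v}q_2(v)\Gamma_{d,v}\Bigr).
\]
So, for $b-a$ large, the law of the pair under $\nu_{a,b}$ is within $Cn^2\rho^n$ of a product of two signed measures.

If a probability is within $\delta\leq1$ of $\Lambda\otimes\Gamma$ in total variation norm, then its marginals are within $\delta$ of $\Gamma(1)\Lambda$ and $\Lambda(1)\Gamma$, and $|\Lambda(1)\Gamma(1)-1|\leq\delta$. Hence it is within $6\delta$ of the product of its own marginals. Our bound is uniform in $a$ and $b$, so it passes to $\nu$ and gives $\beta(n)\leq Cn^2\rho^n$.
\end{proof}

\subsection{Application to subshifts of finite type}

\begin{theo}\label{symbolic}
Under Assumption {\bf (A)}, the potential $\varphi$ has a unique equilibrium state $\mu$, and $\mu$ is exponentially $\beta$-mixing. For every continuous $g$, the map $t\mapsto P(\varphi+tg)$ is differentiable at $0$, with derivative $\mu(g)$.
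\end{theo}

\begin{proof}
\emph{Step 1: a Markov chain on blocks.} Let $L=2N$ be large. Take $E=W_L$ and view $x\in\Sigma$ as the sequence of blocks $y_i=x_{iL}\cdots x_{iL+L-1}$. Put
\[
\Phi=\sum_{t=N}^{3N-1}\varphi\circ\sigma^t,\qquad\Phi_k=\sum_{t=N}^{3N-1}\varphi_{(2k-1)N}\circ\sigma^t,\qquad V_k=\Phi_k-\Phi_1.
\]
Then $\Phi_k$ depends only on $y_{-k+1},\ldots,y_k$, and $\sup_k\|\Phi-\Phi_k\|_\infty=o(L)$. All terms $o(L)$ below are uniform in the blocks.

Let $G(u,v)=e^{\Phi_1(u,v)}$ if $uv$ is admissible, and $G(u,v)=0$ otherwise. Write $u',u''$ for the two halves of a block $u$. By \eqref{tempered},
\[
\Phi_1(u,v)=S(u'')+S(v')+o(L),\qquad S(u)=S(u')+S(u'')+o(L).
\]
Since $\Sigma$ is mixing, there is $\ell_0$ such that any word of length $L-2\ell_0$ can be padded to a block which fits between two prescribed blocks $u$ and $v$. By \eqref{tempered}, the sum of $e^{S(w)}$ over the blocks $w$ with $uwv$ admissible is therefore $e^{o(L)}$. Hence
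\[
G^2(u,v)=e^{S(u'')+S(v')+o(L)}\quad\text{for all }u,v\in E.
\]
It follows that the right and left Perron vectors of $G$ can be normalized so that $g^+(u)=e^{S(u'')+o(L)}$ and $g^-(u)=e^{S(u')+o(L)}$, and that the Perron eigenvalue $\kappa$ is $e^{o(L)}$. Define
\[
p(u,v)=\frac{G(u,v)\,g^+(v)}{\kappa\,g^+(u)},\qquad\pi(u)=\frac{g^-(u)g^+(u)}{\sum_vg^-(v)g^+(v)}.
\]
Then $\pi(v)$ and $p^2(u,v)$ are both $e^{S(v)+o(L)}$, and $p(u,v)\leq e^{S(v)+o(L)}$.

We can thus choose $K=e^{o(L)}$, $K\geq2$, so that (B1) and (B2) hold and, in addition,
\[
\pi(u)\leq Ke^{S(u)},\qquad\sum_{i=1}^{l}S(u_i)\leq S(u_1\cdots u_l)+l\log K,\qquad\max_{j\leq3L}\sum_{w\in W_j}e^{S(w)}\leq K,
\]
for all blocks $u$ and all admissible strings of blocks $u_1\cdots u_l$.

We check (B3). The probability that $2k$ consecutive blocks of the chain spell a word $v$ is at most $K^{6k}e^{S(v)}$. Let $k\geq2$, $N\leq t<3N$ and $(2k-3)N<n\leq(2k-1)N$. The word $y_{-k+1}\cdots y_k$ consists of a prefix, the word $x_{t-n}\cdots x_{t+n}$, and a suffix, and the prefix and suffix have lengths at most $3L$. Summing over them and using Assumption {\bf (A)}, we get
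\[
\E\bigl[|\varphi_n-\varphi_{n-1}|\circ\sigma^t\bigr]\leq CK^{6k+2}e^{-sn}.
\]
There are $L$ values of $t$ and $L$ values of $n$, and $n\geq kL/4$. Consequently
\[
\E|V_{0,k}-V_{0,k-1}|\leq CL^2K^{7k}e^{-skL/4}.
\]
As $K=e^{o(L)}$, this is at most $(60K^3)^{-12k}$ for all $k\geq2$, once $L$ is large. Hence Section \ref{sec:chain} applies for every large even $L$.

\medskip\noindent
\emph{Step 2: the pressure.} Fix such an $L$. Up to bounded factors, the probability of an admissible string $y_0,\ldots,y_n$ is $\kappa^{-n}\exp\sum_{i<n}\Phi_1(y_i,y_{i+1})$. Also $\Phi_1+V_k=\Phi_k$, which tends uniformly to $\Phi$ as $k\to\infty$. So, for any function $F$ of finitely many blocks,
\begin{equation}\label{pressure}
\lim_{n\to\infty}\frac1n\log\E\Bigl[Z_{0,n}\exp\sum_iF\circ\sigma^{iL}\Bigr]=P_L(\Phi+F)-\log\kappa,
\end{equation}
where the sum is over those $i$ for which $F\circ\sigma^{iL}$ involves only $y_0,\ldots,y_n$.

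Let $q\geq1$ and let $g$ depend on finitely many coordinates. Take for $L$ a large multiple of $2q$, and let $H$ be the sum of $g\circ\sigma^{jq}$ over the integers $j$ with $N\leq jq<3N$. Then $H$ depends only on $(y_0,y_1)$. Functions with the same integrals against all $\sigma^L$-invariant measures have the same pressure, so
\[
P_L(\Phi+tH)=(L/q)\,P_q(S_q\varphi+tg).
\]
By \eqref{pressure} and Proposition \ref{renewal}, the map $t\mapsto P_q(S_q\varphi+tg)$ is differentiable at $0$.

Take $q=1$. By \eqref{tangent}, this derivative equals $\mu(g)$ for every equilibrium state $\mu$. Hence $\mu$ is unique. Since $P$ is Lipschitz, the formula for the derivative extends to all continuous $g$.

\medskip\noindent
\emph{Step 3: mixing.} Fix a large even $L$, and let $\nu$ be the law given by Proposition \ref{mixing}, viewed as a measure on $\Sigma$. Let $F$ be a function of finitely many blocks. By the convergence in Proposition \ref{mixing},
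\[
\nu_{0,n}\Bigl(\sum_iF\circ\sigma^{iL}\Bigr)=n\,\nu(F)+o(n).
\]
Jensen's inequality and \eqref{pressure} then give $P_L(\Phi+tF)-P_L(\Phi)\geq t\,\nu(F)$ for all real $t$. The same inequality holds with $\mu$ in place of $\nu$, because $\mu$ is an equilibrium state of $\Phi$ for $\sigma^L$. The left side is differentiable at $t=0$, by Step 2 with $q=L$ and the fact that $\Phi-S_L\varphi$ is a coboundary for $\sigma^L$. Hence $\nu(F)=\mu(F)$. So $\mu=\nu$, and $\mu$ is exponentially $\beta$-mixing.
\end{proof}

\begin{Remark}\rm
The rate in Assumption {\bf (A)} is optimal: $e^{-sn}$ cannot be replaced by $e^{-b_n}$ for any sequence $b_n=o(n)$. This is seen with a potential of the type introduced by \citet{Hofbauer}. Choose positive numbers $a_n\to0$ such that $A_n=a_1+\cdots+a_n\geq b_n$ and $\sum_ne^{-A_n}<1$. On $\{0,1\}^{\Z}$, let $\varphi(x)=-a_n$ if $n$ is the least positive index with $x_n\neq x_0$, and let $\varphi(x)=0$ if there is none.

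A completed run of length $n$ has weight $e^{-A_n}$, so $\sum_{w\in W_n}e^{S(w)}$ is bounded. Thus $P(\varphi)=0$, and both fixed points carry equilibrium states. Let $\varphi_n=\varphi$ when the first change occurs at an index at most $n$, and $\varphi_n=0$ otherwise. Then the sum in Assumption {\bf (A)} is at most $Ce^{-A_n}\leq Ce^{-b_n}$.
\end{Remark}

\section{Anosov diffeomorphisms with Sobolev derivative}\label{sec:anosov}

Let $M$ be a closed connected smooth manifold of dimension $d$, embedded in some $\R^D$ and endowed with the induced metric. Let $m$ be a probability on $M$ with a smooth positive density. For a bounded measurable function $g$ on $M$, possibly matrix valued, put
\[
\omega(g,r)=r^{-d}\iint_{\dist(x,y)\leq r}|g(x)-g(y)|\,dm(x)\,dm(y).
\]
We say that $g$ is \emph{H\"older in mean}, with exponent $\alpha\in(0,1]$, if $\omega(g,r)\leq Cr^\alpha$ for all $r>0$. Functions in the Sobolev--Slobodeckij space $W^{s,1}$, $0<s<1$, have this property with $\alpha=s$. Functions of bounded variation, and in particular those in $W^{1,1}$, have it with $\alpha=1$.

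For a real function $g$, let $g_r(x)$ be the average of $g(y)$ with weight $(1-\dist(x,y)/r)^+\,dm(y)$. Then, for $0<r\leq1$,
\begin{equation}\label{mollify}
\|g_r\|_\infty\leq\|g\|_\infty,\qquad\operatorname{Lip}(g_r)\leq C\|g\|_\infty/r,\qquad\|g-g_r\|_{L^1(m)}\leq C\omega(g,r).
\end{equation}
If $g$ is continuous, then $g_r\to g$ uniformly as $r\to0$.

Let $f$ be a $C^1$ Anosov diffeomorphism of $M$, with splitting $E^u\oplus E^s$, and set
\[
\Psi(x)=-\log\bigl|\det Df(x)|_{E^u(x)}\bigr|.
\]
This function is continuous. We identify $Df(x)$ with a $D\times D$ matrix which vanishes on the normal space at $x$. This matrix is obtained from the derivative in local charts by multiplication with Lipschitz matrices. So it is H\"older in mean whenever the derivative in charts is.

\subsection{Some geometric estimates}

\begin{prop}\label{jacobian}
If $Df$ is H\"older in mean, then so is $\Psi$, possibly with a smaller exponent.
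\end{prop}

\begin{proof}
Let $\widehat E$ be a smooth subbundle of $TM$ close to $E^u$, of the same dimension $d_u$. Let $\widehat P(x)$ be the orthogonal projection on $\widehat E(x)$. The subspaces $Df^j\widehat E(f^{-j}x)$ converge to $E^u(x)$ uniformly and exponentially fast. Define $\Psi^{(j)}(x)$ as $\Psi(x)$, but with this subspace in place of $E^u(x)$. Then $\|\Psi-\Psi^{(j)}\|_\infty\leq C\lambda_1^j$ for some $\lambda_1<1$.

For $i\in\{j,j+1\}$, let $G_i(x)$ be the sum of the squares of the $d_u\times d_u$ minors of $Df^i(f^{-j}x)\widehat P(f^{-j}x)$. This is the squared Jacobian of $Df^i$ on $\widehat E(f^{-j}x)$. Hence $\Psi^{(j)}=\frac12\log(G_j/G_{j+1})$, and $C^{-j}\leq G_i\leq C^j$ for $j\geq1$. Expanding $Df^i$ by the chain rule, we obtain
\[
|\Psi^{(j)}(x)-\Psi^{(j)}(y)|\leq C^j\Bigl(\dist(x,y)+\sum_{i=0}^j|Df(f^{-i}x)-Df(f^{-i}y)|\Bigr).
\]
Since $f$ is bi-Lipschitz, a change of variables gives $\omega(Df\circ f^{-i},r)\leq C^i\omega(Df,C^ir)$. If $s$ is the exponent of $Df$, we conclude that
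\[
\omega(\Psi,r)\leq C\lambda_1^j+C^jr^s,\qquad j\geq1,\quad0<r\leq1.
\]
It remains to choose $j=\lceil c\log(1/r)\rceil$ with $c>0$ small.
\end{proof}

From now on $f$ is transitive, and hence topologically mixing since $M$ is connected. We recall some facts from \citet[Ch.~3 and Lemma 4.2]{Bowen}, which require only $C^1$ regularity. There are $\eta_0>0$ and $\lambda\in(0,1)$ such that
\begin{equation}\label{expansive}
\dist(f^jx,f^jy)\leq\eta_0\ \text{ for all }|j|\leq n\quad\Longrightarrow\quad\dist(x,y)\leq C\lambda^n.
\end{equation}
There is a Markov partition $(R_a)_{a\in\mathcal A}$ whose elements have diameter at most $\eta=\eta_0/4$. It defines a mixing subshift of finite type $\Sigma$ and a continuous surjection $\chi:\Sigma\to M$, with $\chi\circ\sigma=f\circ\chi$ and $f^j\chi(x)\in R_{x_j}$. For each admissible word $w$, the set $\bigcap_jf^{-j}R_{w_j}$ has nonempty interior. The points whose orbit avoids the boundaries of all the $R_a$ are dense, and each of them has a single preimage under $\chi$.

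Write $B_n(y)=\{z:\dist(f^jy,f^jz)\leq\eta\text{ for }0\leq j<n\}$. For each word $w\in W_n$, fix $y_w\in\chi([w])$, and note that $\chi([w])\subset B_n(y_w)$. We take $\varphi=\Psi\circ\chi$ and use the notation $S(w)$ of Section \ref{sec:symb}.

Both parts of the next proposition are essentially known. The first is the $C^1$ form of the volume lemma of \citet{BR}; see \citet{Qiu}. The second is Bowen's argument that the coding is finite-to-one; see \citet{Adler}. We include the proofs.

\begin{prop}\label{volume}
\begin{enumerate}
\item Uniformly in $w\in W_n$, we have $m(B_n(y_w))=e^{S(w)+o(n)}$.
\item Each point of $M$ belongs to at most $|\mathcal A|^2$ of the sets $B_n(y_w)$, $w\in W_n$.
\end{enumerate}
In particular, $P(\varphi)=0$.
\end{prop}

\begin{proof}
\begin{enumerate}
\item Fix $\epsilon>0$ and $y\in M$. Use an adapted norm and exponential charts along the orbit of $y$, and consider the boxes $\{|v^u|\leq\delta,\ |v^s|\leq\delta\}$. As $\delta\to0$, the map $f$ read in these charts tends in $C^1$ to its linear part, uniformly along all orbits.

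Take a flat disc $\{v^s=\text{const}\}$ in the first box. By the graph transform, the part of this disc which stays in the boxes up to time $j$ is mapped by $f^j$ onto a $C^1$ graph over the unstable face of the $j$th box. The slope of this graph tends to $0$ with $\delta$, uniformly in $j$. For small $\delta$, the Jacobian of $f$ along it therefore lies between $e^{-\Psi(f^jy)-\epsilon}$ and $e^{-\Psi(f^jy)+\epsilon}$. By Fubini's theorem, the set of points which stay in the first $n$ boxes has measure $\exp\sum_{j<n}\Psi(f^jy)$, up to a factor $(C_\delta e^{\epsilon n})^{\pm1}$.

For small $\delta$ this set is contained in $B_n(y)$, which gives the lower bound. Conversely, by \eqref{expansive} there is $l=l(\delta)$ such that the points of $B_n(y)$ stay in the boxes from time $l$ to time $n-l-1$. Dropping $2l$ steps changes the estimate by a bounded factor, which gives the upper bound. As $\epsilon$ is arbitrary, the claim follows from the first estimate in \eqref{tempered}.

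\item Suppose that $B_n(y_w)$ meets $B_n(y_{w'})$, and that $w$ and $w'$ have the same first letter and the same last letter. Then $R_{w_j}$ and $R_{w'_j}$ are within $2\eta$ of each other for all $j$. Pick $z\in\bigcap_jf^{-j}R_{w_j}$ whose orbit avoids the boundaries. Its unique code $x$ lies in $[w]$. Replacing $w$ by $w'$ in $x$ gives a sequence $x'\in\Sigma$, and the orbits of $\chi(x')$ and $z$ stay within $4\eta=\eta_0$ of each other at all times. By \eqref{expansive}, $\chi(x')=z$. Hence $x'=x$ and $w'=w$.
\end{enumerate}
The sets $B_n(y_w)$ cover $M$. So the two claims give $\sum_{w\in W_n}e^{S(w)}=e^{o(n)}$.
\end{proof}

\subsection{A general result}

Let $\tau$ be the maximum over $M$ of the absolute value of the logarithm of the Jacobian of $f$ with respect to $m$. Thus $\tau=0$ when $f$ preserves $m$.

\begin{theo}\label{general}
Let $f$ be a transitive $C^1$ Anosov diffeomorphism. Suppose that $\Psi$ is H\"older in mean with exponent $\alpha$, and that
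\begin{equation}\label{dissipation}
\tau<\frac{\alpha}{1+\alpha}\log\frac1\lambda,
\end{equation}
where $\lambda$ is as in \eqref{expansive}. Then there is an invariant probability $\mu_f$ with the following properties.
\begin{enumerate}
\item $\mu_f=\chi_*\mu$ for an exponentially $\beta$-mixing measure $\mu$ on $\Sigma$. In particular $(f,\mu_f)$ is Bernoulli.
\item For $m$-almost every $y$, the measures $\frac1n\sum_{j<n}\delta_{f^jy}$ converge weakly to $\mu_f$.
\item $\mu_f$ is the only invariant probability whose entropy equals the integral of $-\Psi$.
\end{enumerate}
\end{theo}

\begin{proof}
We first verify Assumption {\bf (A)} for $\varphi=\Psi\circ\chi$. For $w\in W_{2n+1}$, put
\[
c_w=f^ny_w,\qquad B_w=f^nB_{2n+1}(y_w).
\]
By \eqref{expansive}, every point of $B_w$ is within $C\lambda^n$ of $c_w$. By Proposition \ref{volume}, each point lies in at most $|\mathcal A|^2$ of the sets $B_w$, and
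\begin{equation}\label{lower}
m(B_w)\geq e^{S(w)-\tau n-o(n)}.
\end{equation}
Let $r_n=\lambda^{n/(1+\alpha)}$, so that $\lambda^n/r_n=r_n^\alpha$. With the notation of \eqref{mollify}, define $\varphi_n(w)=\Psi_{r_n}(c_w)$. If $x_{-n}\cdots x_n=w$, then $\chi(x)\in B_w$. Hence
\[
\|\varphi_n-\varphi\|_\infty\leq Cr_n^\alpha+\|\Psi_{r_n}-\Psi\|_\infty\to0.
\]
Let $w^-$ be the word $w$ without its two end letters. Then $c_w\in B_{w^-}$. So, for every $y\in B_w$,
\[
|\varphi_n(w)-\varphi_{n-1}(w^-)|\leq|\Psi_{r_n}(y)-\Psi_{r_{n-1}}(y)|+Cr_n^\alpha.
\]
Integrate over $B_w$ and sum over $w$. By \eqref{lower} and \eqref{mollify},
\begin{align*}
\sum_{w\in W_{2n+1}}e^{S(w)}|\varphi_n(w)-\varphi_{n-1}(w^-)|&\leq e^{\tau n+o(n)}\bigl(\|\Psi_{r_n}-\Psi_{r_{n-1}}\|_{L^1(m)}+Cr_n^\alpha\bigr)\\
&\leq e^{\tau n+o(n)}\lambda^{\alpha n/(1+\alpha)}.
\end{align*}
This decays exponentially, by \eqref{dissipation}. Thus Theorem \ref{symbolic} applies. Let $\mu$ be the equilibrium state of $\varphi$, and set $\mu_f=\chi_*\mu$.

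\begin{enumerate}
\item A finite-valued $\beta$-mixing process is Bernoulli \citep{FO}, and so is each of its nontrivial factors \citep{Ornstein}.

\item Let $g$ be continuous on $M$, and let $\epsilon,t>0$. The set of $y$ with $\sum_{j<n}g(f^jy)\geq n(\mu_f(g)+\epsilon)$ is covered by the sets $B_n(y_w)$ for those $w\in W_n$ such that $\max_{[w]}S_n(g\circ\chi)\geq n(\mu_f(g)+\epsilon)$. By Proposition \ref{volume} and Markov's inequality, its measure is at most
\[
\exp\Bigl(n\bigl[P(\varphi+t\,g\circ\chi)-t\mu_f(g)-t\epsilon\bigr]+o(n)\Bigr).
\]
Since $P(\varphi)=0$, Theorem \ref{symbolic} shows that the bracket is negative for small $t$. The claim follows from the Borel--Cantelli lemma, applied to $\pm g$ for $g$ in a countable dense family.

\item By the second part of Proposition \ref{volume}, each point has at most $|\mathcal A|^2$ preimages under $\chi$. So $\chi$ preserves entropy. Every invariant probability on $M$ is the image of an invariant probability on $\Sigma$. The claim now follows from $P(\varphi)=0$ and the uniqueness of $\mu$.\qedhere
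\end{enumerate}
\end{proof}

\subsection{Application to volume preserving diffeomorphisms}

We can now answer the question of the introduction.

\begin{theo}\label{main}
Let $f$ be a $C^1$ Anosov diffeomorphism of $M$ which preserves $m$. Suppose that $Df$ is H\"older in mean. This holds, in particular, if $Df$ has bounded variation or belongs to $W^{s,1}$ for some $s>0$. Then:
\begin{enumerate}
\item $(f,m)$ is ergodic and Bernoulli, and $m$ is the only invariant probability satisfying Pesin's entropy formula.
\item If $g$ and $h$ are bounded and H\"older in mean, there are $C>0$ and $\rho<1$ such that
\[
\bigl|m(g\cdot h\circ f^n)-m(g)\,m(h)\bigr|\leq C\rho^n,\qquad n\geq0.
\]
\item For such $g$, the sums $n^{-1/2}\sum_{j<n}\bigl(g\circ f^j-m(g)\bigr)$ converge in law under $m$ to a centered, possibly degenerate, normal distribution.
\end{enumerate}
\end{theo}

\begin{proof}
By Poincar\'e recurrence every point is nonwandering. Since $M$ is connected, the spectral decomposition shows that $f$ is transitive. By Proposition \ref{jacobian}, $\Psi$ is H\"older in mean with some exponent $\alpha>0$. Condition \eqref{dissipation} holds because $\tau=0$. So Theorem \ref{general} applies.

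\begin{enumerate}
\item For continuous $g$, the Birkhoff averages of $g$ converge $m$-almost everywhere to $\mu_f(g)$. Each of them has integral $m(g)$. Hence $m=\mu_f$, and the claim follows from Theorem \ref{general}.

\item Let $r=\lambda^{k/2}$, and define $g^{(k)}(x)=g_r(c_w)$, where $w=x_{-k}\cdots x_k$. Since $\chi_*\mu=m$, \eqref{mollify} and \eqref{expansive} give $\|g^{(k)}\|_\infty\leq\|g\|_\infty$ and
\begin{equation}\label{approx}
\|g\circ\chi-g^{(k)}\|_{L^1(\mu)}\leq C\bigl(\omega(g,r)+\lambda^k/r\bigr)\leq C\rho_1^k
\end{equation}
for some $\rho_1<1$. Define $h^{(k)}$ in the same way. With $k=\lfloor n/3\rfloor$, the covariance of $g$ and $h\circ f^n$ is then at most $C\rho_1^k+C\beta(n-2k)$ in absolute value, after increasing $\rho_1$ if necessary.

\item The central limit theorem holds for a bounded function of a strongly mixing sequence when both the mixing coefficients and the $L^1$ errors of approximation by functions of $x_{-k},\ldots,x_k$ are summable \citep[Sec.~18.6]{IL}. These conditions follow from Theorem \ref{general} and \eqref{approx}.\qedhere
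\end{enumerate}
\end{proof}

\begin{Remark}\rm
The hypothesis of Theorem \ref{main} implies no modulus of continuity, not even locally. Let $A$ be a hyperbolic automorphism of the two-torus, and let
\[
f(x_1,x_2)=A\bigl(x_1+\psi(x_2),\,x_2\bigr),
\]
where $\psi$ is a periodic $C^1$ function. This map preserves area, and it is Anosov when $\psi$ is small in $C^1$.

Fix any modulus of continuity $\varpi$. Up to an additive constant, take for $\psi'$ a small multiple of a sum of tent functions with heights $4^{-j}$, centered at a dense sequence of points. Choose the half-width $\delta_j$ of the $j$th tent so small that $\varpi(\delta_j)\leq8^{-j}$ and that the earlier tents vary by at most $4^{-j}/6$ over distance $\delta_j$. The sum then has an increment of at least $4^{-j}/2$ over distance $\delta_j$ at the $j$th center. So $Df$ is not $O(\varpi)$-continuous on any open set. On the other hand $\psi'$ is absolutely continuous, so $Df\in W^{1,1}$ and Theorem \ref{main} applies.
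\end{Remark}

\end{document}
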